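\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sF}{\mathsf{F}}
\DeclareMathOperator{\diag}{diag}

\title{\bf Logarithmic Discriminants\\ with Constrained Coefficients}
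\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Goertz, Sturmfels and Telen introduced a discriminant for the critical points of
$f^s t^\nu$, where all coefficients of $f$ vary independently. They left open the
constrained case, which contains multi-loop Feynman integrals. We show that, for
coefficients in any affine subspace, the number of critical points drops exactly on
the Euler discriminant, on a fixed arrangement of rational hyperplanes, and on a
logarithmic discriminant. For a connected support in $d$ variables, the latter is
irreducible once $d+1$ affinely independent monomials have free coefficients, and $d$
do not suffice. With explicit exceptions, it stays irreducible when general
coefficients or general exponents are fixed. Every $2$-connected Feynman graph with
independent masses has an irreducible and rational logarithmic discriminant.
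\end{abstract}

\section{Introduction}

The integrand of an {\em Euler integral} is a multivalued function $f_z(t)^s\,t^\nu$, where
\begin{equation}\label{eq:f}
f_z(t)\,=\,z_1t^{a_1}+\cdots+z_nt^{a_n},\qquad A=(a_1,\ldots,a_n)\in\ZZ^{d\times n}.
\end{equation}
The columns of $A$ are distinct, and $d\geq 1$. The {\em critical points} are the zeros of
$s\,{\rm d}\log f_z+\nu\cdot{\rm d}\log t$ on $\,\cU_z=\{t\in(\CC^*)^d: f_z(t)\neq0\}$.
For general exponents $(s,\nu)$, there are $(-1)^d\chi(\cU_z)$ of them \cite{FK,Huh}.
This number is a maximum likelihood degree in statistics, and it counts master
integrals in physics \cite{BBKP,LP}.

Goertz, Sturmfels and Telen \cite{GST} study the case where $z$ ranges over all of $\CC^n$.
They assume that the affine matroid of $A$ is connected and that $A$ affinely generates $\ZZ^d$.
They prove that degenerate critical points occur along an irreducible hypersurface
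$\Lambda_A$, which has a birational Horn uniformization \cite[Theorems 1.1 and 3.2]{GST}.
Moreover, there are exactly ${\rm vol}(A)$ critical points if and only if
$E_A\cdot R_A\cdot\Lambda_A\neq0$ \cite[Theorem 1.3]{GST}. Here $E_A(z)$ is the principal
$A$-determinant, and $R_A$ is $s$ times the linear forms given by the facets of ${\rm conv}(A)$.

For Feynman graphs with two or more loops, the coefficients satisfy linear constraints,
and these usually force $E_A(z)=0$. The results above then give no information.
Extending them to this situation is posed as a problem in \cite[Section 9]{GST}.

Fix an affine subspace $Z\subseteq\CC^n$ on which no coordinate vanishes identically.
Let $v$ be the value of $(-1)^d\chi(\cU_z)$ at a general point of $Z$. Our first result
needs no hypothesis on $A$.

\begin{theorem}\label{thm:ERL}
Suppose $v\geq1$. There are squarefree polynomials $E_Z$, $R_Z$, $\Lambda_Z$ such that,
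for $z\in Z$, the function $f_z^s\,t^\nu$ has exactly $v$ critical points if and only if
\begin{equation}\label{eq:ERL}
E_Z(z)\cdot R_Z(s,\nu)\cdot\Lambda_Z(z,s,\nu)\,\neq\,0.
\end{equation}
The zeros of $E_Z$ are the points where $(-1)^d\chi(\cU_z)<v$, and $R_Z$ is a product of
linear forms with integer coefficients. The critical scheme is finite of length $v$ if and
only if $E_ZR_Z\neq0$. The polynomial $\Lambda_Z$ defines the closure of the set where it has
length $v$ and is not reduced.
\end{theorem}

We call $\Lambda_Z$ the {\em logarithmic discriminant} of $Z$, and we use the same symbol for its zero set.

\begin{example}[A double root on an edge]
Let $f_z=(1+t_1)^2(z+t_1)+t_2$ with $z\in\CC$. The principal $A$-determinant vanishes on this line.
Put $\sigma=s+\nu_2$. The $v=2$ critical points satisfy
\[
(3\sigma+\nu_1)\,t_1^2+\bigl((2z+1)\sigma+(z+1)\nu_1\bigr)\,t_1+z\nu_1=0,\qquad
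\sigma\, t_2=-\nu_2(1+t_1)^2(z+t_1).
\]
From this one finds $E_Z=z(z-1)$, $\,R_Z=s\,\nu_1\nu_2\,(3\sigma+\nu_1)\,\sigma$, and
\[
\Lambda_Z\,=\,(2z+1)^2\sigma^2+2(2z-1)(z-1)\,\sigma\nu_1+(z-1)^2\nu_1^2 .
\]
The factor $\sigma$ of $R_Z$ does not come from an edge of the Newton triangle.
\end{example}

An index $i$ is {\em free} if $Z+\CC e_i=Z$. In \cite{GST}, all $n$ indices are free.
We need only $d+1$ of them. The other coefficients may be fixed, or tied by any affine relations.

\begin{theorem}\label{thm:torus}
Let $A$ affinely generate $\ZZ^d$ and have a connected affine matroid. Suppose that the
points $a_i$ with $i$ free affinely span $\RR^d$. Then $v\geq2$, and the following hold over $\CC$.
\begin{itemize}
\item[(a)] $\Lambda_Z$ is an irreducible rational hypersurface. It is the closure of the set of all
parameters with $s\neq0$ that admit a degenerate critical point.
\item[(b)] If $d\geq2$, then $\Lambda_Z$ is irreducible in $(s,\nu)$ for general fixed $z\in Z$.
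\item[(c)] For general fixed $(s,\nu)$, the polynomial $\Lambda_Z$ is irreducible in $z$ if $n>d+2$.
It has exactly $d$ irreducible factors if $n=d+2$.
\end{itemize}
For every $d$, irreducibility can fail if the free points span only a hyperplane.
\end{theorem}

Parts (b) and (c) strengthen \cite[Theorem 1.1]{GST} even when $Z=\CC^n$.

For multi-loop Feynman polynomials, the hypothesis of Theorem \ref{thm:torus} typically fails.
We therefore prove our results with the torus replaced by any smooth very affine variety.
On the complement of the graph hypersurface, the masses are free coefficients.
Let $G$ be a connected graph with $d$ edges and $L$ loops, and let $\sU$ be its first Symanzik polynomial.
The Lee--Pomeransky polynomial \cite{LP} is
\begin{equation}\label{eq:LP}
f\,=\,\sU+\sF,\qquad\hbox{where}\quad \sF\,=\,\sF_0-\sU\cdot(m_1t_1+\cdots+m_dt_d).
\end{equation}
The squared masses $m_e$ are independent variables. The form $\sF_0$, of degree $L+1$, encodes the
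external momenta. It ranges over an arbitrary affine space $Z'$ of such forms, possibly a single point.
Write $\Lambda_G$ for the logarithmic discriminant of this family over $Z=\CC^d\times Z'$.
We say that $G$ is {\em $2$-connected} if $d\geq2$ and any two edges lie on a common cycle.

\begin{theorem}\label{thm:feynman}
If $G$ is $2$-connected, then $\Lambda_G$ is an irreducible rational hypersurface.
It is irreducible in $(s,\nu)$ for general fixed $(m,\sF_0)\in Z$. If $d\geq3$, then it is also
irreducible in $(m,\sF_0)$ for general fixed $(s,\nu)$.
\end{theorem}

The paper is organized as follows. Section \ref{sec2} proves Theorem \ref{thm:ERL} for all smooth families of
very affine varieties. Its first two factors have been studied separately. The zero set of $E_Z$ is the
Euler discriminant \cite{Est,FMT}, whose pure codimension one is due to Matsubara-Heo \cite{MH}.
For a single variety, Sattelberger and van der Veer \cite{SV} use residues to show that critical points
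can escape only over finitely many rational hyperplanes. We combine their residue idea with the purity
of the non-properness set, in the spirit of Jelonek \cite{Jel}. The outcome is that one and the same
arrangement works for every $z$ with $E_Z(z)\neq0$.

Section \ref{sec3} gives a criterion for the ramification divisor to be irreducible. It replaces the
irreducibility of configuration hypersurfaces \cite{DSW}, on which \cite{GST} relies.
Section \ref{sec4} extends the logarithmic Horn uniformization, and deduces that the monodromy group of
the critical points is $S_v$. Section \ref{sec5} treats fixed coefficients and fixed exponents.
The closest earlier result there is the irreducibility theorem of Kayser, Kretschmer and Telen \cite{KKT}
for general hyperplane arrangements. Theorems \ref{thm:torus} and \ref{thm:feynman} are proved in
Sections \ref{sec6} and \ref{sec7}.

\section{Escaping Critical Points}\label{sec2}

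Let $T=(\CC^*)^r$ have coordinates $x_1,\ldots,x_r$. We use Huh's theorem \cite[Theorem 1]{Huh}:
on a smooth closed subvariety $V\subseteq T$ of pure dimension $d$, the function $x^{-\mu}$ has exactly
$(-1)^d\chi(V)$ critical points for general $\mu\in\CC^r$, and these are non-degenerate.

In this section, $Z$ is any smooth irreducible variety, and $\cU\subseteq Z\times T$ is a closed irreducible
subvariety which is smooth over $Z$ of relative dimension $d$. Empty fibers are allowed.
Put $v(z)=(-1)^d\chi(\cU_z)$, and assume that its generic value $v$ is positive.
The setting of Theorem~\ref{thm:ERL} is recovered by taking $x=(1/f_z(t),t)$ and $\mu=(s,-\nu)$.

Set $\Pi=Z\times\CC^r$, and consider the closed subvariety
\[
\cL\,=\,\bigl\{(z,\mu,x)\in\Pi\times T\,:\,x\in\cU_z\ \hbox{ and }\ \mu\cdot{\rm d}\log x\ \hbox{ vanishes on }T_x\cU_z\bigr\}.
\]
It is a vector bundle of rank $r-d$ over $\cU$. So it is smooth and irreducible, and $\dim\cL=\dim\Pi$.
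The fibers of the projection $\Psi:\cL\to\Pi$ are the critical schemes, and $\Psi$ has degree $v$.

\begin{theorem}\label{thm:family}
There are a hypersurface $E\subset Z$ and a finite union $R\subset\CC^r$ of rational linear hyperplanes such
that $\,\Sigma=(E\times\CC^r)\cup(Z\times R)$ has the following properties.
\begin{itemize}
\item[(a)] The map $\Psi$ is finite and flat over $\Pi\setminus\Sigma$. Over each point of $\Sigma$, the
isolated critical points have total multiplicity less than $v$.
\item[(b)] We have $v(z)<v$ for $z\in E$, and $v(z)=v$ otherwise.
\item[(c)] The closure $\Lambda$ of the branch locus of $\Psi$ in $\Pi\setminus\Sigma$ is a hypersurface.
There are exactly $v$ critical points if and only if $(z,\mu)\notin\Sigma\cup\Lambda$.
\end{itemize}
Here a hypersurface is allowed to be empty.
\end{theorem}

\begin{proof}
Let $\pi:\overline\cL\to\Pi$ be the normalization of $\Pi$ in the function field of $\cL$. This is a finite map.
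The $x_j$ are rational functions on $\overline\cL$. Let $D$ be the union of their divisors of zeros and poles.
We define $\Sigma$ to be the hypersurface $\pi(D)$. We first prove (a) for this set.

Let $\Pi'\subseteq\Pi\setminus\Sigma$ be affine and open. By normality, the functions $x_j^{\pm1}$ are regular on
$\pi^{-1}(\Pi')$, so they are integral over $\CC[\Pi']$. They generate the coordinate ring of $\Psi^{-1}(\Pi')$ over
$\CC[\Pi']$. Hence $\Psi$ is finite over $\Pi'$. It is flat because source and target are smooth.

Now let $p\in\Pi$ be arbitrary. An isolated point of multiplicity $m$ in $\Psi^{-1}(p)$ has a relatively compact
neighborhood which is an $m$-sheeted branched cover of a neighborhood of $p$. The total multiplicity of
isolated points is therefore at most $v$. If it equals $v$, then these neighborhoods contain the entire fiber
over each general point near $p$. The $x_j^{\pm1}$ are then bounded on a dense subset of a neighborhood
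of $\pi^{-1}(p)$. So they have no poles there, and $p\notin\Sigma$. This proves (a).

We next find the components of $\Sigma$. Let $D_1$ be a component of $D$, and let $w\in\ZZ^r\setminus\{0\}$ be the
vector of orders of $x_1,\ldots,x_r$ along $D_1$. If $\pi(D_1)$ does not dominate $Z$, then it is the product of a
hypersurface in $Z$ with $\CC^r$. Suppose that it does dominate $Z$. At a general point of $D_1$, both
$\overline\cL$ and $D$ are smooth, and $D_1\to Z$ is a submersion. So there is an arc through this point which is
transversal to $D_1$ and on which $z$ is constant. Write it as $\zeta\mapsto(z,\mu(\zeta),x(\zeta))$.
For small $\zeta\neq0$, the point $x(\zeta)$ moves in $\cU_z$ and is critical for $\mu(\zeta)$. Hence
\[
\sum_{j=1}^r\mu_j(\zeta)\,\frac{x_j'(\zeta)}{x_j(\zeta)}\,=\,0 .
\]
The residue at $\zeta=0$ is $w\cdot\mu(0)=0$. Thus $\pi(D_1)$ lies in $Z\times w^\perp$, and they are equal by
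dimension. So $\Sigma$ has the stated form.

For (b), fix $z$, take $\mu$ general, and compare (a) with Huh's theorem. Over $\Pi\setminus\Sigma$, the branch
locus is the image of the Jacobian divisor under a finite map, and each fiber has length $v$.
Together with (a), this gives (c).
\end{proof}

Theorem \ref{thm:ERL} follows by taking reduced equations for $E$, $R$ and $\Lambda$.
By part (a), the arrangement $R$ can be computed from any single fiber $\cU_z$ with $z\notin E$.

Chestnov, Crisanti and Giroux \cite{CCG} find Landau singularities by using elimination to detect escaping
critical points. Our proof shows that such a procedure is exact in the following sense.

\begin{corollary}
Let $Z$ be an affine space. Let $P_j$ be the characteristic polynomial of $x_j\in\CC(\cL)$ over $\CC(\Pi)$,
scaled to have coprime coefficients in $\CC[\Pi]$. The product of the leading and trailing coefficients of
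$P_1,\ldots,P_r$ has zero set $\Sigma$. In particular, each of these coefficients is a polynomial in $z$
times a product of integer linear forms in $\mu$.
\end{corollary}

\begin{proof}
A prime $q\in\CC[\Pi]$ divides the leading coefficient of $P_j$ if and only if $x_j$ is not integral over the
local ring at $q$. This means that $x_j$ has a pole along a divisor of $\overline\cL$ above $\{q=0\}$.
For the trailing coefficient, use $x_j^{-1}$.
\end{proof}

\section{Free Coefficients}\label{sec3}

Let $V\subseteq(\CC^*)^N$ be a smooth irreducible closed subvariety of dimension $d\geq1$, on which no
nontrivial monomial is constant. We define $f_z$ as in \eqref{eq:f}, now with $A\in\ZZ^{N\times n}$, and we let
$Z\subseteq\CC^n$ be an affine subspace. Our family is $\cU_z=\{t\in V: f_z(t)\neq0\}$, and the symbols
$v,\Sigma,\Lambda$ refer to Theorem \ref{thm:family}. Theorem \ref{thm:torus} concerns the case $N=d$.

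Put $X=\CC^*\times V\subseteq T=(\CC^*)^{N+1}$, with coordinates $x=(t_0,t)$. The {\em weight} of a homogeneous
function on $X$ is its degree in $t_0$. With $\hat a_i=(1,a_i)$ and $\mu=(s,-\nu)$, set
\[
y_i\,=\,x^{\hat a_i},\qquad F_z\,=\,t_0f_z\,=\,\sum_{i=1}^nz_iy_i,\qquad W\,=\,F_z-\mu\cdot\log x .
\]
Let $\cC\subset\Pi\times X$ be the variety of critical points of $W$. It is a bundle of affine spaces over $X$.
Over $\{s\neq0\}$, the substitution $t_0=s/f_z(t)$ identifies $\cC$ with $\cL$. We again write $\Psi$ for the
projection $\cC\to\Pi$. Its {\em ramification divisor} $\cR\subset\cC$ is cut out by the Hessian determinant of $W$.

A {\em frame} is a set $I$ of $d+1$ free indices such that $(y_i)_{i\in I}$ is a system of local coordinates at
some point of $X$. These points form a Zariski open set $X_I$. On it we have commuting vector fields
$\theta_i=y_i\,\partial/\partial y_i$, for $i\in I$, whose sum is $t_0\,\partial/\partial t_0$.

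Fix a frame. Write $Z=\CC^I\times Z'$ and $z=(z_I,z')$. Put $k=N-d$, and extend $(\hat a_i)_{i\in I}$ to a basis of
$\CC^{N+1}$ by vectors $b_1,\ldots,b_k\in\{0\}\times\ZZ^N$. The monomials $u_l=x^{b_l}$ have weight zero.
We use the coordinates $(\lambda,\xi)$ given by $\mu=\sum_{i\in I}\lambda_i\hat a_i-\sum_l\xi_lb_l$. Then
\[
W\,=\,\sum_{i\in I}(z_iy_i-\lambda_i\log y_i)+g,\qquad\hbox{where}\quad
g\,=\,\sum_{j\notin I}z_jy_j+\sum_{l=1}^k\xi_l\log u_l .
\]
On $X_I$, the critical equations are
\begin{equation}\label{eq:crit}
\lambda_i\,=\,z_iy_i+\theta_ig\qquad\hbox{for }\,i\in I.
\end{equation}
Set $Y=X_I\times Z'\times\CC^k$. The part of $\cC$ over $X_I$ is $Y\times\CC^I$, and either $z_I$ or $\lambda$
can serve as coordinates on the last factor. We write $\cR_I$ for the part of $\cR$ over $X_I$. The Hessian is
\begin{equation}\label{eq:H}
H\,=\,\diag(z_iy_i)+\Theta\,=\,\diag(\lambda_i)+Q,\qquad
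\Theta_{ij}=\theta_i\theta_jg,\quad Q_{ij}=y_iy_j\frac{\partial^2g}{\partial y_i\partial y_j}.
\end{equation}
The symmetric matrices $\Theta$ and $Q=\Theta-\diag(\theta_ig)$ are regular on $Y$.

\begin{definition}
The family is {\em flexible} if the sets $X_I$ cover $X$ as $I$ runs over all frames.
It is {\em connected} if the graph on $I$ with edges $\{i,j\}$ for $\Theta_{ij}\not\equiv0$ is connected.
\end{definition}

For flexible families, the next theorem shows that connectedness does not depend on $I$.

\begin{theorem}\label{thm:irred}
A flexible family has $v\geq1$, and $\cR$ is irreducible if and only if the family is connected.
In that case, $\cR$ is reduced, $v\geq2$, and $\Lambda=\overline{\Psi(\cR)}$ is an irreducible hypersurface.
It dominates $Z$, and it is not the product of $Z$ with a hyperplane.
\end{theorem}

We need to know how much the Hessian varies. Choose local square roots $q_i=\sqrt{y_i}$, and consider the
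symmetric matrix $h=(\Theta_{ij}/q_iq_j)$. It satisfies
\begin{equation}\label{eq:h}
\det H\,=\,\det\bigl(\diag(z_I)+h\bigr)\cdot\prod_{i\in I}y_i .
\end{equation}

\begin{lemma}\label{lem:rank}
Suppose that the family is connected, and fix a general $z'\in Z'$. The map $(x,\xi)\mapsto h$ is not constant.
If $N\geq2$, then its differential has generic rank at least two.
\end{lemma}

\begin{proof}
First suppose $k\geq1$. The forms ${\rm d}\log t_0,\ldots,{\rm d}\log t_N$ are linearly independent over $\CC$ on $X$.
Indeed, their residues along the boundary of a normal compactification are integers. So a linear relation would
yield a nontrivial monomial with neither zeros nor poles, and this would be constant on $X$.
Hence $\log u_1$ is not affine-linear in the $\log y_i$. This says that
$h^1=(\theta_i\theta_j\log u_1/q_iq_j)$ is not identically zero.

The matrix $h$ is affine-linear in $\xi_1$ with slope $h^1(x)$. Suppose that the generic rank is one.
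Near a general point, the image of $h$ is a smooth curve containing a line segment, so it lies on a line.
Thus $h^1(x)$ is proportional to a constant matrix $C\neq0$. Since $u_1$ has weight zero, we have $h^1q=0$.
So $Cq=0$ for $q$ in an open subset of $\CC^I$, a contradiction.

Now suppose $k=0$. Then $\theta_ig$ has weight one, so $\theta_ig=\sum_l\Theta_{il}=q_i\sum_lh_{il}q_l$.
Applying $\theta_j$ and using $\theta_jq_l=\frac12\delta_{jl}q_l$, we obtain
\begin{equation}\label{eq:Qh}
Q_{ij}\,=\,2q_i\sum_{l\in I}(\theta_jh_{il})\,q_l .
\end{equation}
Connectedness gives $Q\neq0$, so $h$ is not constant.

Let $d=N\geq2$, and suppose that $h$ is locally a function of a single function $\rho$. By \eqref{eq:Qh},
we have $Q_{ij}=2q_i(h'q)_i\,\theta_j\rho$. So the symmetric matrix $K=(Q_{ij}/q_iq_j)$ has rank one.
By connectedness it has no zero row, and hence no zero entry. For distinct $i,j,l$, we have $K_{ij}=h_{ij}$ and
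$K_{ii}=h_{ij}h_{il}/h_{jl}$. Therefore $K$ is a function of $\rho$, and so is
$\gamma_i=\partial g/\partial y_i=h_{ii}-K_{ii}$. It follows that
\[
K_{ij}\,=\,q_iq_j\,\gamma_i'(\rho)\,\frac{\partial\rho}{\partial y_j},\qquad\hbox{and hence}\qquad
\frac{q_i}{q_l}\,=\,\frac{K_{ij}\,\gamma_l'}{K_{lj}\,\gamma_i'} .
\]
So all ratios $y_i/y_l$ are functions of $\rho$. This is impossible for $d\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irred}]
The polynomial $J=\det(\diag(\lambda)+Q)$ has degree one in each $\lambda_i$, and the coefficient of
$\prod_i\lambda_i$ is $1$. Hence $\Psi$ is dominant, so $v\geq1$. Also, $\cR$ contains no fiber of $\cC\to X$
over $X_I$. This holds for every frame. By flexibility, $\cR$ contains no fiber at all. So no component of $\cR$ lies
over $X\setminus X_I$, and $\cR_I$ is dense in $\cR$. Likewise, every component of $\cR_I$ dominates $Y$.
The components of $\cR$ thus correspond to the factors of $J$ in $\CC(Y)[\lambda]$.

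If the graph is disconnected, then $H$ is block diagonal, and $J$ has two coprime factors.
Conversely, suppose $J=J_1J_2$ with both factors non-constant. Then $J_1$ and $J_2$ involve complementary sets of variables
$I_1$ and $I_2$. We may scale them so that their top monomials have coefficient $1$. For $i\in I_1$ and $j\in I_2$,
the coefficient of $\prod_{l\neq i,j}\lambda_l$ in $J_1J_2$ is then $Q_{ii}Q_{jj}$. In $J$ it is $Q_{ii}Q_{jj}-Q_{ij}^2$.
Hence $\Theta_{ij}=Q_{ij}=0$, and the graph is disconnected.

Assume now that the family is connected, so that $\cR$ is reduced and irreducible. No hyperplane in $\mu$-space
contains its image, because $J$ has degree $d+1\geq2$ in $\lambda$. Fix a general $z'$. The principal minors of $h$
of sizes one and two determine $h$ up to signs. So, by Lemma~\ref{lem:rank}, some coefficient of the polynomial
$\det(\diag(z_I)+h)$ depends on $(x,\xi)$. For general $(x,\xi)$ this polynomial is squarefree, and its top coefficient is $1$.
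Hence its zero set moves with $(x,\xi)$, and $\cR$ dominates $Z$.

By Theorem \ref{thm:family}, the image $\Psi(\cR)$ is therefore not contained in $\Sigma\cup\{s=0\}$.
Outside that set, $\Psi$ is finite. So $v\geq2$, and $\overline{\Psi(\cR)}$ is the only component of $\Lambda$
apart from possibly $\{s=0\}$. The latter is not a component, because the critical points of $t^\nu$ on $V$
are non-degenerate for general $\nu$.
\end{proof}

Part of this structure survives without flexibility.

\begin{proposition}\label{prop:one}
For any family with $v\geq1$, a free coefficient $z_i$ occurs in at most one irreducible factor of $\Lambda$.
\end{proposition}

\begin{proof}
The flow $(z,\mu,x)\mapsto(z+\tau e_i,\ \mu+\tau y_i\hat a_i,\ x)$ preserves $\cC$, and it identifies $\cC$ with
$\CC\times\{z_i=0\}$. It adds the form $\tau y_i({\rm d}\log y_i)^2$ to the Hessian. So the Hessian determinant
is affine-linear in $\tau$, and all components of $\cR$ but at most one are invariant under the flow.

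Suppose that an invariant component dominates a hypersurface $\Lambda_1$. At its general point, the image
of ${\rm d}\Psi$ is the tangent space of $\Lambda_1$, and the kernel of the Hessian is a line $\CC w$.
The $\tau$-derivative of the determinant is a nonzero multiple of ${\rm d}y_i(w)^2$, so ${\rm d}y_i(w)=0$.
Hence ${\rm d}y_i$ is in the image of the Hessian, which means that $\partial/\partial z_i$ is in the image of ${\rm d}\Psi$.
Thus the equation of $\Lambda_1$ does not involve $z_i$.
\end{proof}

\section{Uniformization and Monodromy}\label{sec4}

Throughout this section, the family is flexible and connected. We also assume that it is {\em primitive}.
This means that $c=1$ is the only element of $T$ such that $cX=X$ and $F_z(cx)=F_z(x)$ for all $z\in Z$ and $x\in X$.
The next result extends \cite[Theorem 3.2]{GST}. The idea of inverting the parametrization by the gradient of
$\Lambda$ is taken from there.

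\begin{theorem}\label{thm:horn}
The map $\,Y\times\PP^d\dashrightarrow\Lambda$, $\ (x,z',\xi,w)\mapsto(z_I,z',\lambda,\xi)$, given by
\begin{equation}\label{eq:horn}
z_i\,=\,-\frac{(\Theta w)_i}{y_iw_i}\quad\hbox{and}\quad\lambda_i\,=\,-\frac{(Qw)_i}{w_i}\qquad\hbox{for }\,i\in I,
\end{equation}
is birational. Its inverse satisfies
\begin{equation}\label{eq:inverse}
w\,=\,\Bigl(\frac{\partial\Lambda}{\partial\lambda_i}\Bigr)_{i\in I}\qquad\hbox{and}\qquad
y_i\,=\,-\frac{\partial\Lambda}{\partial z_i}\Big/\frac{\partial\Lambda}{\partial\lambda_i}.
\end{equation}
At a general point of $\Lambda$, one critical point is double and the other $v-2$ are simple.
\end{theorem}

The monomials $(y_i)_{i\in I}$ need not determine a point of $X$. The following lemma deals with this.

\begin{lemma}\label{lem:sheets}
Consider either $\cC\to\Pi$ or $\cR\to\Lambda$. Let $x,\tilde x:\Omega\to X$ be two sheets over a small
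neighborhood $\Omega$ of a general point of the target. If $y_i(x)=y_i(\tilde x)$ for all $i\in I$, then $x=\tilde x$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:horn} and Lemma \ref{lem:sheets}]
The principal $d\times d$ minors of $H$ are the polynomials $\partial J/\partial\lambda_i$. None of them is divisible by $J$.
So, at a general point of $\cR$, the adjugate of $H$ is a nonzero multiple of $ww^T$, where $w$ spans the kernel and
all $w_i$ are nonzero. Solving $Hw=0$ gives \eqref{eq:horn}. Thus $\cR$ is birational to $Y\times\PP^d$.

Differentiating \eqref{eq:crit} gives
\begin{equation}\label{eq:diff}
{\rm d}\lambda_i-y_i\,{\rm d}z_i\,\equiv\,\sum_{j\in I}H_{ij}\,{\rm d}\log y_j\qquad\hbox{modulo }\,{\rm d}z',\,{\rm d}\xi .
\end{equation}
Multiply by $w_i$ and sum over $i$. We see that the conormal vector of $\Lambda$ is
$\sum_iw_i({\rm d}\lambda_i-y_i\,{\rm d}z_i)$ modulo ${\rm d}z',{\rm d}\xi$. This proves \eqref{eq:inverse} on each sheet,
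and it shows that all derivatives in \eqref{eq:inverse} are nonzero.

We turn to the lemma. In both cases, $(z',\mu)$ is part of a coordinate system on $\Omega$, and each sheet
projects submersively to $Y$. Choose holomorphic logarithms, and put
\[
c\,=\,\tilde x/x\,\in\,T,\qquad S\,=\,W(x)-W(\tilde x)\,=\,F_z(x)-F_z(cx)+\mu\cdot\log c .
\]
Both points are critical and they have the same $y_i$ for $i\in I$. Hence ${\rm d}S\equiv\log c\cdot{\rm d}\mu$ modulo ${\rm d}z'$.
So $S$ is a function of $(z',\mu)$ whose $\mu$-gradient is $\log c$. Now $\partial S/\partial\lambda_i=\hat a_i\cdot\log c$
is a logarithm of $1$, so it is constant. By symmetry of second derivatives, $c$ does not depend on $\lambda$.

Thus $c$ depends only on $(z',\xi)$. When these are fixed, $x$ still fills an open subset of $X$. Therefore $cX=X$.
The translations that preserve $X$ and all $y_i$, $i\in I$, form a finite group, because $(y_i)_{i\in I}$ is
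generically finite on $X$. So $c$ is constant. The function
\[
\sum_{j\notin I}z_j\bigl(y_j(x)-y_j(cx)\bigr)\,=\,F_z(x)-F_z(cx)\,=\,S-\mu\cdot\log c
\]
now depends only on $z'$. It is constant in $x$ and has weight one, so it is zero.
Primitivity gives $c=1$. This proves Lemma \ref{lem:sheets}.

By \eqref{eq:inverse} and the lemma, $\cR\to\Lambda$ is birational. Since the Jacobian divisor $\cR$ is reduced,
the ramification index of $\Psi$ along it is two. This gives the last assertion of the theorem.
\end{proof}

\begin{corollary}\label{cor:galois}
The monodromy group of the critical points is $S_v$. The same holds when a general $z$ is fixed, and when a general $\mu$ is fixed.
\end{corollary}

\begin{proof}
We use the method of Harris \cite{Har}. A small loop around $\Lambda$ acts as a transposition, so it suffices to show
that the group is $2$-transitive. By \eqref{eq:diff}, each sheet of $\cC\to\Pi$ satisfies
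\[
\frac{\partial\log y_i}{\partial\lambda_j}\,=\,(H^{-1})_{ij}\qquad\hbox{and}\qquad
\frac{\partial\log y_i}{\partial z_j}\,=\,-y_j\,(H^{-1})_{ij}\qquad\hbox{for }\,i,j\in I.
\]
No entry of the adjugate of $H$ vanishes identically, as we saw on $\cR$. So any one function $y_i$ determines all $y_j$.
By Lemma \ref{lem:sheets}, distinct critical points $x,\tilde x$ over a general point of $\Pi$ have $y_i(x)\neq y_i(\tilde x)$
for every $i\in I$. Under these inequations, the two copies of \eqref{eq:crit} have a unique solution $(z_I,\lambda)$.
Hence, over a dense open subset of $\Pi$, the variety of ordered pairs of distinct critical points is isomorphic to an open subset of
$X_I\times Y$. It is irreducible, and this is $2$-transitivity.

Over a dense open subset of $Z$, the projection from $\Pi\setminus(\Sigma\cup\Lambda)$ is a topological fibration with
connected fibers. So the group for general fixed $z$ is normal in $S_v$. It contains a transposition because $\Lambda$
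involves $\mu$, and hence it equals $S_v$. The argument for fixed $\mu$ is the same.
\end{proof}

\section{Fixing the Model or the Data}\label{sec5}

In statistics one fixes the model $z$ and varies the data $\mu$. In physics one often does the opposite.
An irreducible polynomial can split under a general specialization of either kind, so a separate argument is needed.

\begin{theorem}\label{thm:fibers}
Consider a flexible and connected family.
\begin{itemize}
\item[(a)] If $N\geq2$, then $\Lambda$ is irreducible in $\mu$ for general fixed $z$.
\item[(b)] Suppose that, for general $\xi$, the map $(x,z')\mapsto Q$ has an image of dimension at least two.
Then $\Lambda$ is irreducible in $z$ for general fixed $\mu$.
\end{itemize}
\end{theorem}

The key is a Bertini theorem for families that are affine-linear in each parameter separately.
Its normality step is elementary. For a single irreducible polynomial of this kind, Bath, Musta\c{t}\u{a} and Walther \cite{BMW}
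prove the stronger property of having rational singularities.

\begin{lemma}\label{lem:bertini}
Let $B$ be a smooth irreducible variety. Let $P=\sum_{S\subseteq I}c_S\prod_{i\in S}p_i$ have coefficients $c_S$ that are regular
on $B$, with $c_I=1$. Suppose that $P$ is irreducible in $\CC(B)[p]$, and that the image of $c=(c_S)$ has dimension at least two.
Then $\{b\in B:P(b,p)=0\}$ is irreducible for general $p\in\CC^I$.
\end{lemma}

\begin{proof}
Choose a smooth projective compactification $\overline B$ on which $c$ extends to a morphism to projective space.
Then $P$ defines a divisor $M\subset\overline B\times\CC^I$ that contains no set $\{b\}\times\CC^I$.
So each component of $M$ dominates $\overline B$, and $M$ is reduced and irreducible.

Suppose that the singular locus of $M$ has a component $\Gamma$ of codimension one in $M$.
Fix $i\in I$ and write $P=p_iP'+P''$, where $P'$ and $P''$ do not involve $p_i$. Then $\Gamma\subseteq\{P'=P''=0\}$.
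This is a proper closed subset of $M$, since $P$ does not divide $P'\neq0$. So $\Gamma$ is one of its components,
and $\Gamma$ is invariant under translations in $p_i$. This holds for all $i$. Hence $\Gamma$ contains a set
$\{b\}\times\CC^I$, a contradiction.

By generic smoothness, a general fiber $M_p\subset\overline B$ is a divisor which is regular in codimension one.
It is normal by Serre's criterion. If a morphism from a complete irreducible variety to projective space has an image of
dimension at least two, then the preimage of every hyperplane is connected \cite[Theorem 3.3.3]{Laz}.
So $M_p$ is connected and normal, hence irreducible. It meets $B$ because $M\cap(B\times\CC^I)$ is dense in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
For (a), fix a general $z'$, and take $B=X_I\times\CC^k$ and $P=\det(\diag(z_I)+h)$. By \eqref{eq:h}, the coefficients
of $P$ are regular on $B$. The graph of $\Theta$ is still connected, so $P$ is irreducible by the proof of
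Theorem \ref{thm:irred}. The coefficients are the principal minors of $h$, and they determine $h$ up to signs.
By Lemma \ref{lem:rank}, their image has dimension at least two. So Lemma \ref{lem:bertini} applies.
The set of $z$ over which $\cR_I\to Z$ has an irreducible fiber is therefore dense.
It is also constructible, so it contains the general point.

The complement of $\Psi(\cR_I)$ in $\Lambda$ has codimension at least two in $\Pi$. Hence the image of a general fiber
of $\cR_I\to Z$ is dense in the corresponding fiber of $\Lambda\to Z$. A general specialization of a squarefree polynomial
is squarefree, and (a) follows.

For (b), fix a general $\xi$, take $B=X_I\times Z'$ and $P=\det(\diag(\lambda)+Q)$, and argue in the same way.
\end{proof}

\section{Toric Families}\label{sec6}

We return to $V=(\CC^*)^d$. Here $k=0$, and a frame is a set of $d+1$ free indices whose points $a_i$ are affinely independent.
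Every frame has $X_I=X$.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
The family is flexible. It is primitive because the $\hat a_j$ generate $\ZZ^{d+1}$. For $j\notin I$, let $p_j\in\QQ^I$ be the vector
of barycentric coordinates of $a_j$. Then
\[
Q\,=\,\sum_{j\notin I}z_jy_j\,C_j,\qquad\hbox{where}\quad C_j\,=\,p_jp_j^T-\diag(p_j)\,\neq\,0 .
\]
The monomials $y_j$ are linearly independent, and no $z_j$ vanishes on $Z$. So two indices in $I$ are adjacent if and only if
both lie in the support of some $p_j$. A splitting of this graph would split the matroid of $A$. Hence the family is connected.
Part (a) follows from Theorems~\ref{thm:irred} and \ref{thm:horn}, and part (b) from Theorem \ref{thm:fibers}(a).

For (c), first let $d\geq2$, and suppose that the image of $Q$ has dimension one. Since $Q$ has weight one, this image lies on a line
through the origin. So all $C_j$ are proportional. By connectedness, each $p_j$ has full support. For distinct $i,l,m\in I$,
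we then have $p_{ji}/p_{jl}=(C_j)_{im}/(C_j)_{lm}$. The coordinates of $p_j$ sum to $1$, so all $p_j$ coincide, and $n=d+2$.
Thus Theorem~\ref{thm:fibers}(b) settles the case where $d\geq2$ and $n>d+2$.

Suppose now that $d=1$ or $n=d+2$. Then $Q=\kappa\,C$, where $\kappa=t_0\,\kappa_0(t,z')\not\equiv0$ and $C$ is a constant
symmetric matrix whose kernel is spanned by $(1,\ldots,1)$. The polynomial $\det(\diag(\lambda)+\kappa C)$ is squarefree in $(\lambda,\kappa)$,
and it has degree $d$ in $\kappa$. For general $\lambda$, it has $d$ distinct nonzero roots. Each root defines an irreducible hypersurface in
$X\times Z'$, since one can solve for $t_0$. So the general fiber of $\cR$ over $\mu$-space has $d$ components.
By Theorem \ref{thm:horn}, the same holds for $\Lambda_Z$. The final claim is Example \ref{ex:sharp}.
\end{proof}

\begin{example}[$d$ free coefficients]\label{ex:sharp}
Let $Z\simeq\CC^d$ be the family $f_z=z_0+\phi_1(t_1)+\cdots+\phi_d(t_d)$, where
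\[
\phi_i\,=\,z_it_i+t_i^{-1}\quad\hbox{for }\,i<d,\qquad\hbox{and}\qquad \phi_d\,=\,(t_d-1)^3/t_d .
\]
The support is connected and generates $\ZZ^d$. The free points $0,e_1,\ldots,e_{d-1}$ span a hyperplane.
We claim that $\Lambda_Z$ is reducible. Primes below denote the derivatives $t_i\,\partial/\partial t_i$.

Each proper face of the Newton polytope is a simplex that meets $A$ only in its vertices, and $\{f_z=0\}$ is smooth for general $z_0$.
So $E_A\not\equiv0$ on $Z$. Where $E_AR_A\neq0$, the critical scheme has length ${\rm vol}(A)$ by \cite[Section 2]{GST}.
Since $\nu_d$ does not divide $R_A$, it does not divide $R_Z$.

Take general parameters with $\nu_d=0$. At $t_d=1$, we have $\phi_d=\phi_d'=\phi_d''=0$. On this slice, the critical equations
are those of $z_0+\phi_1+\cdots+\phi_{d-1}$. They have a solution, trivially if $d=1$ and by flexibility otherwise.
The last row of the Hessian vanishes there. Hence $\nu_d$ divides $\Lambda_Z$.

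Another component of $\cR$ is defined by $f_z=\sum_i\phi_i'^{\,2}/\phi_i''$. We solve this equation for $z_0$. The summand
\[
\frac{\phi_d'^{\,2}}{\phi_d''}\,=\,\frac{(t_d-1)^3(2t_d+1)^2}{t_d\,(4t_d^2+t_d+1)}
\]
has poles in $\CC^*$. So $z_0$ varies with $t_d$, and the component dominates $Z$. These poles also show that the coordinates of
$\mu=t_0\bigl(\sum_i\phi_i'^{\,2}/\phi_i'',\,\phi_1',\ldots,\phi_d'\bigr)$ are linearly independent.
By Theorem~\ref{thm:family}, this component gives a second factor of $\Lambda_Z$.
\end{example}

\begin{remark}
The discriminant of an integrand $f_1^{s_1}\cdots f_m^{s_m}t^\nu$ is defined in \cite[Section 7]{GST} through the Cayley configuration
of the supports, which has dimension $d+m-1$. Theorem~\ref{thm:torus}(b) applies to it for all $m\geq2$. So, under the standing
assumptions made there, the logarithmic discriminant of a fixed general arrangement of hypersurfaces is irreducible.
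For hyperplanes, this is the irreducibility statement in \cite[Theorem 1.2]{KKT}.
\end{remark}

\section{Feynman Graphs}\label{sec7}

Let $G$ be a connected graph with $d$ edges and $L$ loops. The polynomial $\sU$ is the sum, over all spanning trees, of the product of
the $t_e$ for the edges outside the tree. It has degree $L$. To make the masses free, we pass from \eqref{eq:LP} to the
Schwinger form of the integrand. Set
\[
X\,=\,\{t\in(\CC^*)^d:\sU(t)\neq0\},\qquad F\,=\,\frac{\sF}{\sU}\,=\,\frac{\sF_0}{\sU}-\sum_em_et_e,\qquad
W\,=\,F+s\log\sU+\nu\cdot\log t .
\]
We write $\theta_e=t_e\,\partial/\partial t_e$ and $\,\sigma=(L+1)s+\nu_1+\cdots+\nu_d$. The Hessian of $W$ is invertible for general
masses, so the next lemma shows in particular that $v\geq1$.

\begin{lemma}\label{lem:schwinger}
Over $\{s\sigma\neq0\}$, the scaling $t\mapsto\sigma t$ is an isomorphism from the variety of critical points of $f^st^\nu$ to that of $W$.
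Neither $s$ nor $\sigma$ divides $\Lambda_G$.
\end{lemma}

\begin{proof}
Summing the equations $s\,\theta_e\log f+\nu_e=0$ gives $\sigma=s\,\sU/f$. If $s\sigma\neq0$, then $\sU(t)\neq0$ and $\sigma=s/(1+F(t))$.
Since $f=\sU\cdot(1+F)$, the equations become
\[
\sigma\,\theta_eF(t)+s\,\theta_e\log\sU(t)+\nu_e\,=\,0\qquad\hbox{for }\,e=1,\ldots,d.
\]
As $F$ is homogeneous of degree one, they say that $\sigma t$ is critical for $W$. Conversely, summing these equations gives
$\sigma F(t)=s-\sigma$. So $f(t)\neq0$, and the steps can be reversed.

For $s=0$ and $\nu\neq0$ there are no critical points, so $\{s=0\}\subseteq\Sigma$. Where $s\neq0$, the variety $\cL$ has coordinates
$(z,t,s)$, and $\sigma$ pulls back to $s\,\sU/f$. This defines a reduced divisor because $\sU$ is squarefree.
Hence, if $\{\sigma=0\}$ is not in $\Sigma$, then $\Psi$ is unramified over its general point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:feynman}]
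Embed $X$ into $(\CC^*)^{d+1}$ by the functions $t_d,\ t_1/t_d,\ldots,t_{d-1}/t_d$ and $u_1=\sU/t_d^L$. Then $X=\CC^*\times V$,
where $V\subset(\CC^*)^d$ is smooth of dimension $d-1\geq1$. No nontrivial monomial is constant on $V$, since $\sU$ is not a monomial.
The function $F$ is a Laurent polynomial of weight one in these coordinates. So we are in the setting of Section \ref{sec3},
with $N=d$, $k=1$ and $\xi_1=s$, where $s$ now denotes the exponent of $\sU$.
The monomials $t_e$ have free coefficients, and they are global coordinates on $X$.
Hence the family is flexible and primitive.

For positive $t$, the matrix $M=(\theta_e\theta_{e'}\log\sU)$ is the covariance matrix of a probability distribution whose support
is the set of exponent vectors of $\sU$. So its rank is the dimension of the Newton polytope of $\sU$. This is the base polytope
of a connected matroid on $d$ elements, and hence it has dimension $d-1$ \cite[Proposition 2.4]{FS}.
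The kernel of $M$ is thus spanned by ${\bf 1}=(1,\ldots,1)$. In particular, $M$ is not block diagonal.
Since $M$ is the coefficient of $s$ in $\Theta$, the family is connected.

Theorem \ref{thm:irred} gives an irreducible hypersurface $\Lambda$. It dominates $Z$, and it is not the product of $Z$ with a hyperplane.
So it is not contained in $\{s\sigma=0\}$, nor in the set $\Sigma$ of the family \eqref{eq:LP}.
By Lemma~\ref{lem:schwinger}, it equals $\Lambda_G$. It is rational by Theorem \ref{thm:horn}.
Theorem~\ref{thm:fibers}(a) applies because $N\geq2$. Finally, $Q\,{\bf 1}=-s\,(\theta_e\log u_1)_e$ has logarithmic Jacobian $-sM$.
So the image of $Q$ has dimension at least $d-1$, and Theorem~\ref{thm:fibers}(b) applies for $d\geq3$.
\end{proof}

\begin{example}[Sunrise]
Let $\sU=t_1t_2+t_1t_3+t_2t_3$ and $\sF_0=p^2\,t_1t_2t_3$. Here $v=7$ by \cite{BBKP}. With $g=\sF_0/\sU+s\log\sU$,
the uniformization \eqref{eq:horn} of $\Lambda_G$ reads
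\[
m_e\,=\,\frac{1}{t_ew_e}\sum_{e'=1}^3w_{e'}\,\theta_e\theta_{e'}g,\qquad \nu_e\,=\,m_et_e-\theta_eg\qquad\hbox{for }\,e=1,2,3.
\]
By Corollary \ref{cor:galois}, the seven critical points have monodromy group $S_7$. They cannot be written in radicals,
even after general values of $p^2$ and of the masses have been fixed.
\end{example}

An arbitrary connected graph decomposes into blocks $G_1,\ldots,G_b$. Each block is $2$-connected or a single edge, and $\sU$ is the
product of their polynomials. If $\sF_0$ comes from external momenta, then $F$ is the sum of the corresponding functions for the blocks.

\begin{corollary}
In this situation, $\Lambda_G$ is the product of the irreducible polynomials $\Lambda_{G_i}$, taken over all blocks with at least two edges.
\end{corollary}

\begin{proof}
The critical scheme of $W$ is the product of those of the blocks. Outside $\Sigma\cup\{s\sigma=0\}$, it is finite and non-empty.
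So it is non-reduced there if and only if one of its factors is. A single edge gives a linear equation and contributes nothing.
Any other block contributes $\Lambda_{G_i}$, which is not contained in $\Sigma\cup\{s\sigma=0\}$ by Theorem \ref{thm:irred}.
These factors are distinct because they involve different masses. By Lemma \ref{lem:schwinger}, there are no others.
\end{proof}

Two questions are not settled here. When masses vanish or coincide, Theorem \ref{thm:ERL} still applies, and
Proposition \ref{prop:one} controls each mass that remains free. However, we do not know the full factorization of $\Lambda_G$ in that case.
We also have no formula for the degree of $\Lambda_Z$, comparable to the one that \cite[Section 5]{GST} derives from Hurwitz forms.

\end{document}
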